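\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\DeclareMathOperator{\ch}{ch}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}

\title{Graphs that are $k$-choosable with clustering $p$ need not be $(1+\epsilon)pk$-choosable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A folklore question, recorded by Kang, asks whether every graph that is $k$-choosable with defect $d$ is $(d+1)k$-choosable. Dvo\v{r}\'ak, Pek\'arek, and Sereni asked the weaker question of whether every graph that is $k$-choosable with clustering $p$ is $pk$-choosable. We show that the answer is negative for every $d\geq 1$ and every $p\geq 2$. More precisely, for each $p\geq2$ there is an $\epsilon>0$ such that for all large $k$, some graph is $k$-choosable with clustering $p$, and hence with defect $p-1$, but has choosability greater than $(1+\epsilon)pk$.
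\end{abstract}

\maketitle

\section{Introduction}

Let $L$ assign a list $L(v)$ of colors to each vertex $v$ of a graph $G$. An \emph{$L$-coloring} of $G$ is a choice of one color from each list, and we do not require it to be proper. A coloring has \emph{defect $d$} if each vertex has at most $d$ neighbors of its own color, and it has \emph{clustering $p$} if each monochromatic component has at most $p$ vertices. The \emph{choosability} $\ch(G)$ is the least $k$ such that $G$ has a proper $L$-coloring whenever all lists have size $k$. Asking instead for defect $d$ or for clustering $p$ gives the parameters $\ch^d(G)$ and $\ch^\star_p(G)$, respectively. A coloring with clustering $p$ has defect $p-1$, so
\[
\ch^{p-1}(G)\leq \ch^\star_p(G)\leq \ch(G).
\]
We refer to Wood \cite{Wood} for a survey of these notions.

Without lists, the cost of removing a defect is easy to determine. Each class of a coloring with defect $d$ splits greedily into $d+1$ independent sets, so a graph that is $k$-colorable with defect $d$ is properly $(d+1)k$-colorable. This argument breaks down for lists, because different lists need not offer the same $d+1$ replacements for a color. Kang \cite{Kang} recorded the question of whether a similar bound nevertheless holds, describing it as folklore going back at least to 2004. Dvo\v{r}\'ak, Pek\'arek, and Sereni \cite{DPS} stated it in the form (a) below and proposed the weaker form (b).

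\begin{question}[\cite{DPS,Kang}]
\label{q}
Does every graph $G$ satisfy
\begin{itemize}
\item[(a)] $\ch(G)\leq (d+1)\ch^d(G)$ for each $d\geq 1$?
\item[(b)] $\ch(G)\leq p\ch^\star_p(G)$ for each $p\geq 2$?
\end{itemize}
\end{question}

Complete graphs of suitable order attain equality in both parts. Kang \cite{Kang} bounded $\ch(G)$ by an exponential function of $\ch^d(G)$, and Dvo\v{r}\'ak, Pek\'arek, and Sereni \cite{DPS} extended his bound to color classes of bounded maximum average degree. Cho, Choi, Jiang, Kim, Park, Yan, and Zhu \cite{Cho} showed that no linear bound holds in that wider setting, even when the color classes are star forests. However, their examples rely on monochromatic stars of unbounded size, so they do not apply to Question \ref{q}. These authors posed part (b) again and singled out the case $p=2$ as already challenging.

A related question of Erd\H{o}s, Rubin, and Taylor \cite{ERT} asks whether multiplying all list sizes by $m$ allows every vertex to receive $m$ times as many colors. Dvo\v{r}\'ak, Hu, and Sereni \cite{DHS} answered it negatively, and Hu and Li \cite{HuLi} and Gu and Xu \cite{GuXu} recently gave stronger counterexamples. These results do not decide Question \ref{q}, and to our knowledge no graph was known to violate either of its inequalities, even by one color.

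Here we show that both inequalities fail by a constant factor.

\begin{theorem}
\label{thm:main}
For every integer $p\geq 2$, there is an $\epsilon>0$ such that for every sufficiently large $k$, some graph $G$ satisfies
\[
\ch^{p-1}(G)\leq \ch^\star_p(G)\leq k \qquad\text{and}\qquad \ch(G)>(1+\epsilon)pk.
\]
\end{theorem}

Our graph contains a family of cliques indexed by the vertices of a Kneser graph. Lists of size $(1+\epsilon)pk$ can reproduce the disjointness pattern of this Kneser graph exactly, while the Borsuk--Ulam theorem shows that lists of size $k$ cannot even approximate it. The rest of the graph turns one failure of this pattern into a coloring of all vertices.

Several ingredients come from earlier work. Our topological lemma follows B\'ar\'any's proof \cite{Barany} of the Lov\'asz--Kneser theorem. We color certain vertices at random and bound the probability that they exhaust a neighbor's list, as in the coupon collector arguments of Alon, Cambie, and Kang \cite{ACK} and of Bradshaw, Mohar, and Stacho \cite{BMS}. Colors that lie in many lists are treated separately from the others, as in \cite{Cho}. Finally, we equalize list sizes by attaching many copies of a gadget to cliques, a standard device that also appears in \cite{DHS,GuXu}.

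\section{Main result}

We fix $p\geq2$ and let $n$ be a large integer. Asymptotic notation refers to $n\to\infty$ with all other named constants fixed. We say that a set of $apn$ vertices has \emph{weight} $a$. Besides the Chernoff bound, we need two classical results, both of which are proved in \cite{Matousek}.

\begin{lemma}[Borsuk--Ulam theorem]
\label{lem:BU}
For every continuous map $g:\mathbb S^\ell\to\mathbb R^\ell$, there is a point $x$ with $g(x)=g(-x)$.
\end{lemma}

\begin{lemma}[Gale's lemma]
\label{lem:Gale}
For all integers $\ell\geq0$ and $\sigma\geq1$, there are $2\sigma+\ell$ points on $\mathbb S^\ell$ such that every open hemisphere contains at least $\sigma$ of them.
\end{lemma}

We use them only through the following consequence.

\begin{lemma}
\label{lem:Kneser}
Let $\nu,\sigma,\mu,y$ be positive integers with $\mu\leq\nu-2\sigma$, and let $\Omega$ be a set of size at most $\mu$. Suppose that each $\sigma$-subset $S$ of a $\nu$-element set is assigned a set $Y_S\subseteq\Omega$ with $|Y_S|\geq y$. Then there are disjoint $S,S'$ with $|Y_S\cap Y_{S'}|\geq y^2/\mu$.
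\end{lemma}

\begin{proof}
We identify the ground set with points $z_1,\dots,z_\nu\in\mathbb S^{\nu-2\sigma}$ given by Lemma \ref{lem:Gale}. For $x$ on this sphere, let $w_S(x)$ be proportional to $\prod_{z\in S}\max\{0,\langle x,z\rangle\}$, normalized so that $\sum_S w_S(x)=1$. At least one of these products is positive, so $w_S$ is well defined and continuous. Let $g(x)=\sum_S w_S(x)\mathbf 1_{Y_S}\in\mathbb R^\Omega$. By Lemma \ref{lem:BU}, some $x$ satisfies $g(x)=g(-x)$. The coordinates of $g(x)$ sum to at least $y$, so the Cauchy--Schwarz inequality gives
\[
\frac{y^2}{\mu}\leq\langle g(x),g(-x)\rangle=\sum_{S,S'}w_S(x)\,w_{S'}(-x)\,|Y_S\cap Y_{S'}|.
\]
The right side is a weighted average over pairs $S,S'$ that lie in opposite open hemispheres and hence are disjoint.
\end{proof}

Next, we describe a random procedure for coloring a set $B$ of positive integer weight $a$, in which each vertex $v$ has a list $L'(v)$ of at least $(a+1)n$ colors. We start with $P=\emptyset$. In each step, we choose an uncolored vertex $v\in B$ uniformly at random, and then we \emph{draw} a color $c\in L'(v)\setminus P$ uniformly at random.
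\begin{itemize}
\item If $c$ lies in the lists of at least $p$ uncolored vertices of $B$, then we give $c$ to exactly $p$ of them, including $v$, and we add $c$ to $P$. Such a step is \emph{large}.
\item Otherwise, we give $c$ to $v$ alone. Such a step is \emph{small}.
\end{itemize}
Since $|P|\leq an$ at all times, there are always at least $n$ colors to draw from. The procedure colors all of $B$ in at least $an$ and at most $apn$ steps.

\begin{lemma}
\label{lem:random}
Let $a$ and $x$ be fixed, let $n$ be sufficiently large, and let $U$ be a set of at most $xn$ colors.
\begin{itemize}
\item[(i)] The procedure uses each color at most $p$ times.
\item[(ii)] With probability at least $1-n^{-n/3}$, fewer than $n$ small steps draw a color of $U$. When this happens, at most $(a+1)n-i/p$ colors of $U$ are used, where $i$ is the number of steps that draw a color outside $U$.
\item[(iii)] If each list has at least $(a+\lambda)n$ colors, where $\lambda\geq 1$, then for each positive integer $b$, the probability that at least $bn$ colors of $U$ are used is at most $2^{apn}(x/\lambda)^{bn}$.
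\end{itemize}
\end{lemma}

\begin{proof}
Consider the first step that draws a color $c$. If this step is large, then $c$ is never drawn again. If it is small, then fewer than $p$ vertices can ever receive $c$. This proves (i).

For (ii), suppose that $j$ vertices are uncolored. At most $p|U|$ pairs $(v,c)$ with $c\in U$ lead to a small step, and each pair is chosen with probability at most $1/(jn)$. Hence, the next step is small and draws from $U$ with probability at most $px/j$. Let $\xi$ be the total number of such steps. As $j$ decreases in every step, induction on the number of uncolored vertices gives
\[
\mathbb E\, n^{\xi/2}\leq\prod_{j=1}^{apn}\left(1+\frac{px\sqrt n}{j}\right)=\exp\left(O(\sqrt n\log n)\right).
\]
By Markov's inequality, $\Pr(\xi\geq n)\leq n^{-n/3}$. The $i$ steps that draw outside $U$ color at least $i$ vertices, so at most $an-i/p$ large steps draw from $U$. This proves (ii).

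For (iii), each step draws from $U$ with conditional probability at most $x/\lambda$. We take a union bound over the at most $2^{apn}$ sets of $bn$ steps.
\end{proof}

We apply Lemma \ref{lem:random} in partially colored graphs with $e^{O(n)}$ vertices and lists $L(v)$ of size $O(n)$. A color of $L(v)$ is \emph{available} at $v$ if it appears on no colored neighbor of $v$. We call a coloring of a set $B$ of weight $a$ \emph{economical} if
\begin{itemize}
\item each vertex of $B$ receives a color that was available before we began coloring $B$,
\item each color appears at most $p$ times on $B$, and
\item every list in the graph contains at most $(a+1)n$ of the colors used on $B$.
\end{itemize}
Suppose that every vertex of $B$ has at least $(a+1)n$ available colors, and that we run the procedure on these colors. As $e^{O(n)}n^{-n/3}=o(1)$, the event in Lemma \ref{lem:random}(ii) holds for all lists $U=L(v)$ simultaneously with probability $1-o(1)$. In particular, the resulting coloring is economical with probability $1-o(1)$.

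We first prove a version of Theorem \ref{thm:main} in which the list size may vary from vertex to vertex.

\begin{theorem}
\label{thm:nonuniform}
There is a finite set $\mathcal F$ of positive integers, depending only on $p$, such that for every sufficiently large $n$, there are a graph $\Gamma$ with $e^{O(n)}$ vertices and a function $f:V(\Gamma)\to\mathcal F$ with the following properties.
\begin{itemize}
\item[(i)] For some lists $L_0$ with $|L_0(v)|=(f(v)+8)pn$, the graph $\Gamma$ has no proper $L_0$-coloring.
\item[(ii)] For all lists $L$ with $|L(v)|=(f(v)+6)n$, the graph $\Gamma$ has an $L$-coloring with clustering $p$.
\end{itemize}
\end{theorem}

\begin{proof}
We set $r=80p$ and $u=10^6pr$. We choose a multiple $m$ of $40$ that is sufficiently large in terms of $p,r,u$, and we set $s=m/10$. Then we choose an integer $h$ that is sufficiently large in terms of all previous constants. We write
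\[
q=pn\qquad\text{and}\qquad M=(8^p\sqrt m)^{rn}.
\]
Finally, we fix pairwise disjoint color sets $\Lambda,\Lambda',E_1,E_2,E_Z,E_R$ with
\[
|\Lambda|=(m+8)q,\quad |\Lambda'|=(h+8)q,\quad |E_1|=|E_2|=|E_Z|=rq,\quad |E_R|=2rq.
\]

\medskip
\noindent\emph{The graph.}
The vertex set of $\Gamma$ consists of disjoint cliques, called \emph{blocks}, and an independent set of \emph{guards}. We \emph{join} two sets by adding all edges between them. The following table gives the blocks, together with the value of $f$ and the list $L_0$ on each of their vertices.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|l}
\text{block}&\text{weight}&f&L_0\\ \hline
H&u&m&\Lambda\\
B_S&u&s&S\\
X_1^j&r&r&E_j\text{ and $8q$ fixed colors of }\Lambda'\\
X_t^j\quad(2\leq t\leq\tau)&r&h+r&\Lambda'\cup E_j\\
F_t\quad(1\leq t\leq\tau)&m-2u&m+2r&\Lambda\cup E_1\cup E_2\\
R_t\quad(1\leq t\leq\tau)&2r&m+4r&\Lambda\cup E_1\cup E_2\cup E_R\\
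Z_t^j\quad(1\leq t<\tau)&r&h+r&\Lambda'\cup E_Z\\
N_t^j\quad(1\leq t<\tau)&h-r&h&\Lambda'
\end{array}
\]
Here $j\in\{1,2\}$, the index $S$ ranges over all $(s+8)q$-subsets of $\Lambda$, and $\tau$ is defined next. A \emph{test} is a pair $\{H,B_S\}$, or a pair $\{B_S,B_{S'}\}$ with $S\cap S'=\emptyset$. We enumerate the tests as $\{A_t,A'_t\}$ for $1\leq t\leq\tau$. The remaining edges and the guards are as follows.
\begin{itemize}
\item We join $H$ to every $B_S$.
\item For each $t$, we join $F_t$ to $R_t$, and we join both of them to $A_t\cup A'_t\cup X_t^1\cup X_t^2$.
\item For each $t<\tau$ and each $j$, we join $Z_t^j$, $N_t^j$, and $X_{t+1}^j$ pairwise.
\item For each $t<\tau$ and each $j$, we add a set $W_t^j$ of $M$ guards with $f=2r$ and join it to $R_t\cup Z_t^j$.
\item We add a set $W_\tau$ of $M$ guards with $f=r$ and join it to $R_\tau$.
\end{itemize}
Since $\tau$ and $M$ are $e^{O(n)}$, the graph $\Gamma$ has $e^{O(n)}$ vertices.

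It remains to define $L_0$ on the guards. On $W_t^j$, we use every list $C\cup D$ such that
\[
C\subseteq\Lambda\cup E_1\cup E_2\cup E_R,\quad |C|=2rq,\quad |C\setminus E_R|\leq40q,\qquad D\subseteq E_Z,\quad |D|=8q,
\]
repeating lists if necessary. There are enough guards, because the number of these lists is at most
\[
2^{2rq}\cdot\left(\frac{e(m+2r+8)}{40}\right)^{40q}\cdot2^{rq}\leq 8^{rq}m^{40q}=M.
\]
On $W_\tau$, we similarly use every $(r+8)q$-subset of $E_R$. Now $|L_0(v)|=(f(v)+8)q$ for every vertex $v$.

\medskip
\noindent\emph{Proof of (i).}
Suppose that $\Gamma$ has a proper $L_0$-coloring. We show by induction on $t$ that
\begin{equation}
\label{eq:X}
X_t^j\text{ uses at most $16q$ colors outside }E_j,\text{ for }j=1,2.
\end{equation}
This is clear for $t=1$. Suppose that it holds for $t$. The blocks $A_t$ and $A'_t$ are joined or have disjoint lists, so together they use $2uq$ colors of $\Lambda$. By \eqref{eq:X}, the set $X_t^1\cup X_t^2$ uses at least $(2r-32)q$ colors of $E_1\cup E_2$. The block $F_t$ uses $(m-2u)q$ further colors. Thus, the neighbors of $R_t$ use at least $(m+2r-32)q$ of the $(m+2r+8)q$ colors in $\Lambda\cup E_1\cup E_2$, and so
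\begin{equation}
\label{eq:R}
R_t\text{ uses at most $40q$ colors outside }E_R.
\end{equation}

Suppose that $t<\tau$, and let $C$ be the set of colors on $R_t$. If $Z_t^j$ used a set $D$ of $8q$ colors from $E_Z$, then a guard in $W_t^j$ with list $C\cup D$ could not be colored. Hence, $Z_t^j$ uses more than $(r-8)q$ colors of $\Lambda'$, and $Z_t^j\cup N_t^j$ uses more than $(h-8)q$ of them. Fewer than $16q$ colors of $\Lambda'$ remain for $X_{t+1}^j$, which completes the induction.

In particular, \eqref{eq:R} holds for $t=\tau$. Then $R_\tau$ uses at least $(2r-40)q\geq(r+8)q$ colors of $E_R$, so some guard in $W_\tau$ cannot be colored, a contradiction.

\medskip
\noindent\emph{Proof of (ii).}
Let $L$ be given. We shorten the lists on $H$ to size $mn$ and the lists on each $B_S$ to size $sn$. We color every block economically, and then we give each guard an available color. Each monochromatic component is then a single guard or lies within one block, so the coloring has clustering $p$. We proceed in three steps.

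\medskip
\noindent\emph{Step 1: saving colors at one test.}
We claim that $H$ and all blocks $B_S$ can be colored economically so that for some $t_0$,
\begin{equation}
\label{eq:save}
\text{each list on $F_{t_0}$ contains at most $(2u-2r+2)n$ colors used on }A_{t_0}\cup A'_{t_0}.
\end{equation}
Once $H$ is colored economically, each vertex of each $B_S$ has at least $(s-u-1)n\geq(u+1)n$ available colors. As there are no edges between different blocks $B_S$, it is enough to color $H$ and the blocks of one test.

For a block $B$ and a color $c$, let $\delta_B(c)$ be the fraction of vertices of $B$ whose lists contain $c$. For a color set $U$, let $\delta_B(U)=\sum_{c\in U}\delta_B(c)$. We abbreviate $\delta_{B_S}$ to $\delta_S$, and we define
\[
\Omega=\{c:\delta_H(c)\geq 2/3\}.
\]
Since $\sum_c\delta_H(c)=mn$, we have $|\Omega|\leq 3mn/2$.

\smallskip
\emph{Case 1: some $S$ satisfies $\delta_S(\Omega)\leq sn/2$.}
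Let $t_0$ be the index of the test $\{H,B_S\}$, and let $U$ be the list of a vertex of $F_{t_0}$. If $\delta_S(U)>3sn/4$, then $|U\setminus\Omega|\geq\delta_S(U\setminus\Omega)>sn/4$, and hence
\[
\delta_H(U)\leq|U|-\frac13|U\setminus\Omega|\leq\left(m+2r+6-\frac m{120}\right)n\leq\frac{199}{200}\,mn.
\]
Therefore, whether or not $\delta_S(U)>3sn/4$, there is a block $B\in\{H,B_S\}$, depending on $U$, such that at least a $\frac1{200}$ fraction of the pairs $(v,c)$ with $v\in B$ and $c\in L(v)$ satisfy $c\notin U$.

We run the procedure on $H$, fix a suitable economical outcome, and then run it on $B_S$. Consider the first $un/1000$ steps of the run on $B$, and let $\ell\in\{mn,sn\}$ be the list size on $B$. During these steps, at most a $\frac1{1000}$ fraction of $B$ is colored, and at most $(2u+1)n\leq\ell/1000$ colors of each list are unavailable or in $P$. Every other pair $(v,c)$ is chosen with probability at least $1/(|B|\ell)$. Thus, each of these steps draws a color outside $U$ with conditional probability at least $\frac1{200}-\frac2{1000}=\frac3{1000}$. The number of such draws therefore stochastically dominates a binomial variable of mean $3un/10^6=3prn$. By the Chernoff bound, it is at least $2prn$ with probability $1-e^{-cn}$, for a constant $c>0$.

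There are only $O(n)$ lists $U$ to consider. By Lemma \ref{lem:random}(ii), we may thus choose economical outcomes of the two runs such that each $U$ contains at most $(u-2r+1)n$ colors used on its block $B$. The other block contributes at most $(u+1)n$ colors, and \eqref{eq:save} follows.

\smallskip
\emph{Case 2: every $S$ satisfies $\delta_S(\Omega)>sn/2=mn/20$.}
Let $Y_S=\{c\in\Omega:\delta_S(c)\geq1/60\}$. The colors of $\Omega\setminus Y_S$ contribute at most $|\Omega|/60\leq mn/40$ to $\delta_S(\Omega)$, so $|Y_S|\geq mn/40$. We apply Lemma \ref{lem:Kneser} with $\nu=(m+8)q$, $\sigma=(s+8)q$, $\mu=3mn/2$, and $y=mn/40$. Its hypothesis holds because $p\geq2$:
\[
\nu-2\sigma=\left(\frac45m-8\right)pn\geq\left(\frac85m-16\right)n\geq\mu.
\]
We obtain disjoint $S,S'$ with $|Y_S\cap Y_{S'}|\geq mn/2400$, and we let $t_0$ be the index of the test $\{B_S,B_{S'}\}$.

We color $H$ economically, which uses at most $pun$ colors. As $m/2400\geq pu+2r$, we can select $2rn$ colors of $Y_S\cap Y_{S'}$ that do not appear on $H$. Each of them lies in at least $pun/60\geq2prn$ lists on $B_S$, and likewise on $B_{S'}$. Hence, we can greedily give each selected color to exactly $p$ vertices of $B_S$ and $p$ vertices of $B_{S'}$. The uncolored part of each of these blocks has weight $u-2r$, and its vertices have at least $(s-u-1-2r)n\geq(u+1)n$ available colors, so we color these parts economically. Both blocks are now colored economically, and every list contains at most
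\[
2rn+2(u-2r+1)n=(2u-2r+2)n
\]
colors used on their union. This proves \eqref{eq:save}.

\medskip
\noindent\emph{Step 2: coloring the remaining blocks.}
We first color $X_1^1$ and $X_1^2$. Then, for $t=1,\dots,\tau$ in turn, we color blocks in the following order.
\begin{itemize}
\item If $t<t_0$, we color $F_t,R_t$, and then $Z_t^j,N_t^j,X_{t+1}^j$ for each $j$.
\item If $t=t_0$, we color $R_t,F_t$.
\item If $t>t_0$, we color $R_t,F_t$, and then $X_t^j,N_{t-1}^j,Z_{t-1}^j$ for each $j$.
\end{itemize}
The \emph{load} of a block is its weight plus the weights of the earlier blocks joined to it. Each block in this step is joined to at most five earlier blocks. Consequently, if a block of weight $a$ has load at most its value of $f$, and the earlier blocks are colored economically, then each of its vertices has at least
\[
(f+6)n-(f-a+5)n=(a+1)n
\]
available colors. The blocks $X_1^j$ have load $r=f$. The loads of the other blocks colored at time $t$ are as follows.
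\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c|c|c}
&F&R&Z&N&X\\ \hline
t<t_0&m+2r&m+4r&r&h&h+r\\
t=t_0&m+4r&2u+4r&&&\\
t>t_0&m+2r&2u+2r&h+r&h&m-2u+3r\\ \hline
f&m+2r&m+4r&h+r&h&h+r
\end{array}
\]
Only $F_{t_0}$ has load greater than $f$. By \eqref{eq:save}, however, each vertex of $F_{t_0}$ has at least
\[
\big((m+2r+6)-(2u-2r+2)-2(r+1)-(2r+1)\big)n=(m-2u+1)n
\]
available colors, which is enough. Thus, the procedure applies to every block in turn, and each run is economical with probability $1-o(1)$.

We impose two further requirements on these runs:
\begin{itemize}
\item[(Z)] for $t<t_0$, each guard adjacent to $Z_t^j$ has fewer than $n$ colors of $Z_t^j$ in its list;
\item[(R)] for $t\geq t_0$, each guard adjacent to $R_t$ has fewer than $rn$ colors of $R_t$ in its list.
\end{itemize}
Every guard has a list of size at most $3rn$. For $t<t_0$, the block $Z_t^j$ has no colored neighbors when its turn comes. By Lemma \ref{lem:random}(iii) with $\lambda=h$, its run violates (Z) with probability at most
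\[
M\cdot2^{prn}\left(\frac{3r}{h}\right)^{n}=\left(\frac{3r(16^p\sqrt m)^r}{h}\right)^n=o(1),
\]
by the choice of $h$. For $t\geq t_0$, the block $R_t$ is colored before $F_t$, so each of its vertices has at least $(m+4r+6)n-(2u+2r+4)n\geq(2r+m/2)n$ available colors. By Lemma \ref{lem:random}(iii) with $\lambda=m/2$, its run violates (R) with probability at most
\[
2M\cdot2^{2prn}\left(\frac{6r}{m}\right)^{rn}=2\left(\frac{6r\cdot32^p}{\sqrt m}\right)^{rn}=o(1),
\]
by the choice of $m$. These estimates are uniform over the blocks and over all economical colorings of the earlier blocks. We may therefore fix a successful outcome of each run before starting the next.

\medskip
\noindent\emph{Step 3: coloring the guards.}
A guard in $W_t^j$ has $(2r+6)n$ colors. If $t<t_0$, then by (Z) it loses at most $(2r+1)n+n$ of them. If $t\geq t_0$, then by (R) it loses at most $rn+(r+1)n$ of them. A guard in $W_\tau$ has $(r+6)n$ colors, and by (R) it loses at most $rn$ of them. Hence, every guard has an available color. Since the guards are independent, this completes the coloring.
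\end{proof}

To deduce Theorem \ref{thm:main}, we need to make all list sizes equal without losing the gap between $f+8$ and $f+6$. Cliques allow us to do so. In a proper coloring, a clique of weight $a$ can remove $apn$ colors from a neighbor's list, while in an economical coloring it removes at most $(a+1)n$. Attaching one clique to each vertex therefore uses up only half of the gap.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathcal F$ be as in Theorem \ref{thm:nonuniform}, and let $b=\max\mathcal F$. Given a large integer $k$, we set
\[
n=\left\lfloor\frac{k}{b+7}\right\rfloor\qquad\text{and}\qquad K=(b+8)pn.
\]
We take $\Gamma$, $f$, and $L_0$ from Theorem \ref{thm:nonuniform}, and we fix a set $\Pi$ of $K$ colors that do not occur in $L_0$.

For each $i\in\mathcal F$, we take a clique $Q_i$ of weight $b-i$, where $Q_b$ is empty. These cliques are disjoint, with no edges between them. For each family $\mathcal C=(C_i)_{i\in\mathcal F}$ of subsets of $\Pi$ with $|C_i|=|Q_i|$, we add a copy $\Gamma_{\mathcal C}$ of $\Gamma$, and we join each of its vertices $v$ to $Q_{f(v)}$. Let $G$ be the resulting graph. There are at most $2^{K|\mathcal F|}$ copies, so $G$ has $e^{O(n)}$ vertices.

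First, we give the list $\Pi$ to every vertex of every $Q_i$, and we give the list $L_0(v)\cup C_{f(v)}$ to each vertex $v$ of $\Gamma_{\mathcal C}$. All of these lists have size $K$. In a proper coloring, the color sets of the cliques $Q_i$ form one of the families $\mathcal C$. The copy $\Gamma_{\mathcal C}$ then has a proper $L_0$-coloring, contrary to Theorem \ref{thm:nonuniform}(i). Hence, with $\epsilon=1/(b+8)$ and $k$ sufficiently large,
\[
\ch(G)>K=\left(1+\frac1{b+7}-o(1)\right)pk\geq(1+\epsilon)pk.
\]

Next, we consider arbitrary lists of size $(b+7)n\leq k$, and we color each nonempty $Q_i$ economically. Each vertex $v$ in a copy of $\Gamma$ is left with at least
\[
(b+7)n-(b-f(v)+1)n=(f(v)+6)n
\]
available colors. By Theorem \ref{thm:nonuniform}(ii), every copy can be colored from these colors with clustering $p$. No edge between a copy and a clique $Q_i$ is monochromatic, so $\ch^\star_p(G)\leq k$.
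\end{proof}

Our graphs have $e^{O(k)}$ vertices, and exponential order is necessary in Theorem \ref{thm:main}. Indeed, suppose that $\ch_p^\star(G)\leq k$, that $G$ has $e^{o(k)}$ vertices, and that all lists have at least $(1+\epsilon/2)pk$ colors. By the Chernoff bound, a random partition of the colors into $p$ classes is likely to leave at least $k$ colors of each class in each list. We thus obtain $p$ colorings with clustering $p$ that use disjoint sets of colors. Each vertex lies in $p$ of their monochromatic components, and each component has at most $p$ vertices. By Hall's theorem, the vertices can choose distinct components containing them, and the colors of these components form a proper coloring.

We have not tried to optimize $\epsilon$, and the value given by our proof decreases rapidly with $p$. Theorem \ref{thm:main} settles Question \ref{q}, but it does not determine the best bound on $\ch(G)$ in terms of $\ch^d(G)$, which Kang \cite{Kang} also asked about. In particular, we do not know whether $\ch(G)\leq C_d\ch^d(G)$ holds for some constant $C_d$, which would now have to exceed $d+1$.

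\begin{thebibliography}{99}

\bibitem{ACK}
N.~Alon, S.~Cambie, and R.~J. Kang.
Asymmetric list sizes in bipartite graphs.
\emph{Ann. Comb.}, 25:913--933, 2021.

\bibitem{Barany}
I.~B\'ar\'any.
A short proof of Kneser's conjecture.
\emph{J. Combin. Theory Ser. A}, 25:325--326, 1978.

\bibitem{BMS}
P.~Bradshaw, B.~Mohar, and L.~Stacho.
Bipartite graphs are $(\frac45-\epsilon)\frac{\Delta}{\log\Delta}$-choosable.
arXiv preprint, 2024.

\bibitem{Cho}
E.-K. Cho, I.~Choi, Y.~Jiang, R.~Kim, B.~Park, J.~Yan, and X.~Zhu.
Generalized list colouring of graphs.
arXiv:2002.07998, 2020.

\bibitem{DHS}
Z.~Dvo\v{r}\'ak, X.~Hu, and J.-S. Sereni.
A $4$-choosable graph that is not $(8:2)$-choosable.
\emph{Adv. Comb.}, 2019. arXiv:1806.03880.

\bibitem{DPS}
Z.~Dvo\v{r}\'ak, J.~Pek\'arek, and J.-S. Sereni.
On generalized choice and coloring numbers.
\emph{Electron. J. Combin.}, 26(1), 2019. arXiv:1801.06824.

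\bibitem{ERT}
P.~Erd\H{o}s, A.~L. Rubin, and H.~Taylor.
Choosability in graphs.
\emph{Congr. Numer.}, 26:125--157, 1980.

\bibitem{GuXu}
Y.~Gu and R.~Xu.
The strong fractional choice number can exceed the choice number by an arbitrarily large amount.
arXiv:2611.03236, 2026.

\bibitem{HuLi}
X.~Hu and J.~Li.
Counterexamples to relaxed multiplication in list coloring.
arXiv:2611.03151, 2026.

\bibitem{Kang}
R.~J. Kang.
Improper choosability and Property B.
\emph{J. Graph Theory}, 73:342--353, 2013.

\bibitem{Matousek}
J.~Matou\v{s}ek.
\emph{Using the Borsuk--Ulam Theorem}.
Springer, 2003.

\bibitem{Wood}
D.~R. Wood.
Defective and clustered graph colouring.
\emph{Electron. J. Combin.}, Dynamic Survey DS23, 2018.

\end{thebibliography}

\end{document}
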